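\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Nonlinear attractor laws for braneworld constant-roll inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the attractor behavior of constant-roll tachyon inflation on Randall-Sundrum and holographic branes without linearization or numerical integration. Finite deviations from the constant-roll trajectory stay within constant factors of $a^{-(3-\eta)}$, even when the field changes direction, and we determine the field ranges on which this law holds. In the high-energy Randall-Sundrum model we find an exact decay law and an explicit error bound that is independent of the initial velocity. Explicit bounds persist with dark radiation, shear and negative curvature. We also prove a two-sided nonlinear version of the Salopek-Bond attractor theorem for arbitrary potentials.
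\end{abstract}

\section{Introduction}

Inflation \cite{Guth} is predictive only if the state of the inflaton at a given point of its potential is insensitive to the initial data. The question arises equally for a canonical field and for the string-theory tachyon \cite{Sen}. It also arises when the Friedmann equation is modified, as in the second Randall-Sundrum (RSII) model \cite{RS} and the holographic braneworld \cite{Holo}.

The usual argument is due to Salopek and Bond \cite{SB}: a linear perturbation of a solution of the Hamilton-Jacobi equation decays as $e^{-3N}$, where $N$ counts e-folds. Liddle, Parsons and Barrow \cite{LPB} noted that solutions a finite distance apart also approach each other. They left open whether the approach is exponential, and singled out reversals of the velocity as the most awkward case. The linear argument has been extended to branes \cite{Guo} and to non-canonical fields \cite{Franche}, and it remains the standard tool \cite{Moh,Zhang}. Rigorous nonlinear results for canonical fields include estimates for separatrices in terms of the field displacement \cite{Alvarez} and decay estimates near a minimum of the potential \cite{Leon}.

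In constant-roll inflation \cite{MSY,GGF} the second slow-roll parameter $\eta$ is held fixed. For a canonical field, linearization at the extremum of the potential gives the two exponents $\eta$ and $3-\eta$. Together with numerical integration, this shows that the smaller one is selected \cite{MK,LMK}. Constant-roll tachyon models on the two branes were developed in \cite{St1,St2}. Djordjevic et al.\ \cite{Source} studied their attractor behavior by plotting trajectories for $\eta=-0.013$ (RSII) and $\eta=0.077$ (holographic) over limited ranges of initial data. Here we replace that evidence by theorems which cover deviations of any size, give the optimal exponent, and apply well beyond these two models.

Section 2 sets up the dynamics, and Section 3 constructs the constant-roll trajectories. In Section 4 we prove three general attractor theorems and then obtain explicit results for each braneworld. Section 5 summarizes the results and their limits.

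\section{Tachyon dynamics in braneworld models}

We consider a spatially flat FLRW universe with Hubble rate $H=\dot a/a>0$. The subscript i marks initial values, $N=\ln(a/a_{\rm i})$, and a comma denotes differentiation. A homogeneous field $\theta$ with momentum $\Pi$ and energy density $\rho(\theta,\Pi)$ obeys
\begin{equation}
v\equiv\dot\theta=\rho_{,\Pi},\qquad \dot\Pi=-3H\Pi-\rho_{,\theta},\qquad\text{so that}\qquad \dot\rho=-3H\Pi v .
\label{eom}
\end{equation}
We call a model \emph{regular} if $\rho$ is smooth and even in $\Pi\in\mathbb R$, with $\rho_{,\Pi\Pi}>0$ and $V(\theta)\equiv\rho(\theta,0)>0$. Then $\rho$ never increases along a solution. The canonical field, $\rho=\Pi^2/2+V$, is regular. So is the tachyon, for which
\begin{equation}
{\cal L}=-V\sqrt{1-\dot\theta^2},\qquad \rho=\sqrt{V^2+\Pi^2},\qquad v=\Pi/\rho .
\end{equation}

We write the Friedmann equation as $H=F(\rho)$. The function $F$ is smooth, with $F>0$ and $F_{,\rho}>0$, for $0<\rho<\rho_{\rm m}\le\infty$. If $\rho_{\rm m}$ is finite, $F$ is continuous there. With $n=\rho F_{,\rho}/F$, our examples are
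\begin{equation}
\begin{array}{lll}
\text{standard:}& F^2=\rho/(3M_{\rm Pl}^2), & n=1/2,\\[3pt]
\text{RSII:}& F^2=\rho(\rho+2\lambda), & n=(\rho+\lambda)/(\rho+2\lambda),\\[3pt]
\text{holographic:}& \ell^2F^2=2-2\sqrt{1-\rho/\rho_{\rm m}},\quad & n=\frac14\left[1+(1-\rho/\rho_{\rm m})^{-1/2}\right].
\end{array}
\label{laws}
\end{equation}
In the RSII case $\lambda$ is the brane tension, the units are $3M_5^3/(4\pi)=1$, and the high-energy limit is $F=\rho$. In the holographic case $\ell$ is the AdS radius, $\rho_{\rm m}=3M_{\rm Pl}^2/\ell^2$, and we use the branch $\ell^2H^2<2$. In all three cosmologies $n\ge1/2$ and $n$ is non-decreasing in $\rho$. In the first two $n\le1$, while in the third $F^2/\rho$ varies by at most a factor of 2.

The first slow-roll parameter and the sound speed are functions on phase space:
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=\frac{3n\Pi v}{\rho},\qquad c_s^2=\frac{\Pi\rho_{,\Pi\Pi}}{v}.
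\label{epscs}
\end{equation}
For the tachyon, $\epsilon=3nv^2$ and $c_s^2=1-v^2$.

\section{Constant-roll inflation}

For a smooth function $\Pi_*(\theta)$, the deviation $D=\Pi-\Pi_*(\theta)$ of a solution of (\ref{eom}) obeys
\begin{equation}
\dot D=-\Phi,\qquad \Phi(\theta,\Pi)=3F(\rho)\Pi+\rho_{,\theta}+\Pi_{*,\theta}\,\rho_{,\Pi}.
\label{Phi}
\end{equation}
We call the graph of $\Pi_*$ a \emph{reference trajectory} if it is invariant, that is, if $\Phi$ vanishes on it. Let $\rho_*(\theta)<\rho_{\rm m}$, $H_*(\theta)$ and $u(\theta)$ be the values of $\rho$, $H$ and $v$ on the graph. Invariance is then the Hamilton-Jacobi equation
\begin{equation}
\rho_{*,\theta}=-3H_*\Pi_* .
\label{HJ}
\end{equation}
The two customary definitions of the second slow-roll parameter are
\begin{equation}
\eta_H=-\frac{\ddot H}{2H\dot H},\qquad \eta_\theta=-\frac{\ddot\theta}{H\dot\theta}.
\end{equation}
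On the reference trajectory $\eta_\theta$ equals $\beta(\theta)\equiv-u_{,\theta}/H_*$.

For the tachyon, $\Pi_*=\rho_*u$. Any pair $(\rho_*,u)$ that satisfies (\ref{HJ}) with $|u|<1$ is a reference trajectory of the potential
\begin{equation}
V=\rho_*\sqrt{1-u^2},\qquad \frac{V_{,\theta}}{V}=-H_*u\left(3-\frac{\beta}{1-u^2}\right).
\label{V}
\end{equation}
Each constant-roll condition fixes $u^2=w(\rho_*)$. If $\eta_\theta=\eta$, we divide $du^2/dN=-2\eta u^2$ by $d\ln\rho_*/dN=-3u^2$. If $\eta_H=\eta$, then $\dot H+\eta H^2$ is a constant $C$, and we use $\epsilon=3nu^2$. This gives
\begin{equation}
w=\frac{2\eta}{3}\ln\frac{\rho}{\rho_0}\quad(\eta_\theta=\eta),\qquad
w=\frac{\eta-C/F^2}{3n}\quad(\eta_H=\eta).
\label{w}
\end{equation}
In both cases (\ref{HJ}) yields $\beta=\frac32\rho\, w_{,\rho}$ at $\rho=\rho_*$.

Suppose that $\eta\ne0$ and $\rho_0<\rho_{\rm m}$, with $C=\eta F(\rho_0)^2$ in the second case. Then $w$ has a simple zero at $\rho_0$, where $\beta=\eta$. The trajectory continues smoothly through this de Sitter point. To see this, put $\rho_*=\rho_0+\eta s^2$ and $u=s\,b(s)$, where $b=[w(\rho_*)/s^2]^{1/2}$ is smooth and positive. Equation (\ref{HJ}) becomes
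\[
\frac{ds}{d\theta}=-\frac{3H_*\rho_*b}{2\eta}\ne0 .
\]
Choosing $\theta=0$ at $s=0$, we obtain a smooth even potential, with $\Pi_*(0)=0$ and $\beta(0)=\eta$.

If $\eta<0$, then $w_{,\rho}<0$ for $\rho\le\rho_0$ in every cosmology (\ref{laws}), for either definition. Hence $\beta<0$, and by (\ref{V}) the only critical point of $V$ is the hilltop $\theta=0$.

\subsection{Constant-roll trajectories in RSII cosmology}

For $F=\rho$ and $\eta_H=\eta$, equations (\ref{V}) and (\ref{w}) give
\begin{equation}
\beta=\frac{C}{\rho_*^2}=\eta-3u^2,\qquad VV_{,\theta}=-(3-\eta)\rho_*^3u .
\label{betaRS}
\end{equation}
The solution $H_*=2e^\theta/(e^{2\theta}-3\eta)$ used in \cite{Source} has $C=-1/3$. For $\eta=-\alpha<0$, a shift of $\theta$ brings it to the form
\begin{equation}
\rho_*=\frac{1}{\sqrt{3\alpha}\cosh\theta},\qquad u=\sqrt{\frac\alpha3}\,\sinh\theta .
\label{RSsol}
\end{equation}
Between two positive field values this solution expands by
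\begin{equation}
N_*=\int_{u_1}^{u_2}\frac{du}{u(\alpha+3u^2)}=\frac1\alpha\ln\frac{\tanh\theta_2}{\tanh\theta_1}
\label{Nstar}
\end{equation}
e-folds. Inflation ends at $u^2=1/3$, and the potential ends at $u^2=1$. Only finitely many e-folds remain from any $\theta\neq0$, so attraction has to be expressed by a finite-time estimate.

\subsection{Constant-roll trajectories in holographic cosmology}

For $\eta_\theta=\eta$ we have $\beta=\eta$ everywhere. The second-order equation integrated numerically in \cite{St2,Source} reduces to a quadrature:
\begin{equation}
\rho_*=\rho_0e^{3u^2/(2\eta)},\qquad \theta=-\frac1\eta\int_0^u\frac{du}{F(\rho_*)},\qquad V=\rho_0e^{3u^2/(2\eta)}\sqrt{1-u^2}.
\label{holsol}
\end{equation}
Apart from $u=0$, the potential can have critical points only at $u^2=1-\eta/3$.

The two integration constants, $\rho_0$ and the origin of $\theta$, both enter $V$. Varying the initial data of the constant-roll equation, as in \cite{Source}, therefore compares solutions of different potentials. In what follows the potential is fixed and the initial data of (\ref{eom}) are varied.

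\section{Attractor behavior}

We begin with arbitrary potentials. Let
\begin{equation}
W(\rho)=\int\frac{d\rho}{3F(\rho)}
\end{equation}
be the Hamilton-Jacobi function (see \cite{SB}, and \cite{HL} for the brane formalism). It is proportional to $H$ in standard cosmology, to $\ln H$ on the high-energy RSII brane, and to $H-\ell^2H^3/6$ on the holographic brane.

\begin{theorem}\label{T1}
Consider a regular model, a reference trajectory, and a solution moving in either direction. Suppose that at each time $\epsilon\le3c_s^2$ for all momenta between $\Pi$ and $\Pi_*(\theta)$. Then $a^3[W(\rho)-W(\rho_*(\theta))]$ is non-increasing.

In particular, let two solutions cross $[\theta_{\rm i},\theta]$ with $0<\Pi_1<\Pi_2$, taking $N_1$ and $N_2$ e-folds, and let $\epsilon\le 3c_s^2$ between them. Then
\begin{equation}
e^{-3N_1}\le\frac{W_2(\theta)-W_1(\theta)}{W_2(\theta_{\rm i})-W_1(\theta_{\rm i})}\le e^{-3N_2}.
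\label{SB}
\end{equation}
For a tachyon or a canonical field in any of the cosmologies (\ref{laws}), the hypothesis holds whenever both solutions are inflating.
\end{theorem}

\begin{proof}
At fixed $\theta$ put $f(\Pi)=W(\rho(\theta,\Pi))$. By (\ref{epscs}),
\[
f_{,\Pi}=\frac{v}{3H},\qquad f_{,\Pi\Pi}=\frac{\rho_{,\Pi\Pi}}{3H}\left(1-\frac{\epsilon}{3c_s^2}\right),
\]
so $f$ is convex between $\Pi$ and $\Pi_*$. Equations (\ref{eom}) and (\ref{HJ}) give $\dot W=-\Pi v$ and $dW(\rho_*)/dt=-\Pi_*v$. Therefore
\[
\frac{d}{dt}\Big\{a^3[W(\rho)-W(\rho_*)]\Big\}
=-3Ha^3\Big[f(\Pi_*)-f(\Pi)-f_{,\Pi}(\Pi)(\Pi_*-\Pi)\Big]\le0 .
\]
Taking solution 1 as the reference gives the upper bound in (\ref{SB}). Taking solution 2 as the reference gives the lower bound.

For both kinds of field, $\epsilon$ increases with $|\Pi|$ at fixed $\theta$, because $n$ is non-decreasing and $\Pi v/\rho$ increases. So $\epsilon\le1$ at the ends of a momentum interval implies $\epsilon\le1$ throughout it. For the canonical field $c_s=1$. For the tachyon, $3nv^2\le1$ and $n\ge1/2$ give $v^2\le2/3$, so $3c_s^2\ge1\ge\epsilon$.
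\end{proof}

Thus the approach of two inflating solutions is exponential however far apart they start, which settles the point left open in \cite{LPB}. As the solutions merge, both sides of (\ref{SB}) tend to the Salopek-Bond value, so the bounds are sharp.

For constant-roll trajectories we can control the momentum itself, through any number of turning points.

\begin{theorem}\label{T2}
Consider a regular model with any Friedmann law $F$ as in Section 2. Let a reference trajectory be defined on a compact interval $J\ni0$. Suppose that $\Pi_*$ vanishes at $\theta=0$ and nowhere else in $J$, and that $\beta(0)=\eta\notin\{0,3\}$. Fix a finite $\rho_1$ with $\max_J\rho_*\le\rho_1\le\rho_{\rm m}$. The following statements are equivalent.

(a) The only critical point of $V$ in $J$ is $\theta=0$.

(b) There is a constant $K$ such that every solution with $\rho_{\rm i}\le\rho_1$ satisfies
\begin{equation}
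K^{-1}|D_{\rm i}|\,e^{-(3-\eta)N}\le|D|\le K|D_{\rm i}|\,e^{-(3-\eta)N}
\label{twosided}
\end{equation}
for as long as $\theta$ stays in $J$.
\end{theorem}

\begin{proof}
A field at rest at a second critical point has constant $D\neq0$ for all $N$. This contradicts (\ref{twosided}), so (b) implies (a).

Assume (a). The solutions in question lie in the compact set $S=\{\theta\in J,\ \rho\le\rho_1\}$, on which $H$ lies between positive constants. All constants below are independent of the solution and of the elapsed time.

At the origin $\rho_{,\Pi}=\rho_{,\theta\Pi}=0$ and $\rho_{,\Pi\Pi}\Pi_{*,\theta}=u_{,\theta}=-\eta H$. The identity $\Phi(\theta,\Pi_*(\theta))=0$ gives $V_{,\theta}(0)=0$. Differentiating this identity, and computing $\Phi_{,\Pi}$ from (\ref{Phi}), we find at the origin
\begin{equation}
\rho_{,\Pi\Pi}V_{,\theta\theta}=\eta(3-\eta)H^2\ne0,\qquad \Phi_{,\Pi}=(3-\eta)H .
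\label{origin}
\end{equation}

We first show that
\begin{equation}
\int(\theta^2+\Pi^2)\,dt\le{\rm const}.
\label{L2}
\end{equation}
On $S$ we have $\Pi v\ge c_1\Pi^2$ with $c_1>0$, and $\int3H\Pi v\,dt\le\rho_1$ by (\ref{eom}). This bounds $\int\Pi^2dt$. Evenness in $\Pi$ gives $\rho_{,\theta}=V_{,\theta}+O(\Pi^2)$ and $v=O(\Pi)$. Hence
\[
\frac{d}{dt}(\Pi V_{,\theta})=-V_{,\theta}^2-3H\Pi V_{,\theta}+O(\Pi^2)\le-\tfrac12V_{,\theta}^2+c_2\Pi^2 .
\]
Since $\Pi V_{,\theta}$ is bounded on $S$, this bounds $\int V_{,\theta}^2dt$. By (a) and (\ref{origin}), $|V_{,\theta}|\ge c_3|\theta|$ on $J$ with $c_3>0$, and (\ref{L2}) follows.

Now put $R=\Phi/D-(3-\eta)H$. Because $\Phi$ vanishes on the graph $D=0$, the function $R$ is smooth near that graph and continuous on $S$. It vanishes at the origin by (\ref{origin}). So on all of $S$ it equals a linear form in $(\theta,\Pi)$ plus $O(\theta^2+\Pi^2)$.

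The vector field $(\dot\theta,\dot\Pi)$ also equals its linearization plus $O(\theta^2+\Pi^2)$ on $S$. That linearization is invertible, since its determinant is $\rho_{,\Pi\Pi}V_{,\theta\theta}$. Thus there are constants $c_4,c_5$ with
\[
R=c_4\dot\theta+c_5\dot\Pi+O(\theta^2+\Pi^2).
\]
The first two terms are derivatives of bounded functions, and the last is controlled by (\ref{L2}). Hence $|\int R\,dt|\le\ln K$ for some $K$. Finally, (\ref{Phi}) gives $D=D_{\rm i}\exp[-(3-\eta)N-\int R\,dt]$.
\end{proof}

By Section 3, Theorem \ref{T2} covers both definitions of constant roll, every RSII tension and the holographic brane. For $\eta<0$, condition (a) holds on every compact interval on which the trajectory is defined.

Under condition (a), a solution that stays in $J$ forever tends to the origin. Indeed, $\theta$ and $\Pi$ are square integrable by (\ref{L2}) and have bounded derivatives. The eigenvalues at the origin are $-\eta H$ and $-(3-\eta)H$. For $\eta<0$ the origin is a saddle, so only the static solution and two separatrices remain in $J$. For $0<\eta<3$, $D$ decays faster than the constant-roll momentum $e^{-\eta N}$ exactly when $\eta<3/2$. This agrees with the canonical threshold of \cite{MK,LMK}.

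To obtain explicit constants we specialize to the tachyon, still with an arbitrary potential. Define
\begin{equation}
p=\frac{\Pi}{\rho_*},\quad \Delta=p-u=\frac{D}{\rho_*},\quad r=\frac{\rho}{\rho_*}=\sqrt{1-u^2+p^2},\quad q=\frac{rH_*}{F(\rho)},\quad \kappa=-\frac{\beta q}{r^2}.
\end{equation}
Since $v=p/r$ and $\partial v/\partial p=(1-u^2)/r^3$, the velocity error satisfies $|\dot\theta-u|\le|\Delta|/\sqrt{1-u^2}$.

For the tachyon, $\rho\Phi=3F\rho\Pi+VV_{,\theta}+\Pi_{*,\theta}\Pi$. Subtracting its vanishing value on the reference trajectory gives
\[
\rho\Phi=3(F\rho\Pi-H_*\rho_*\Pi_*)+\Pi_{*,\theta}D,\qquad \Pi_{*,\theta}=-H_*\rho_*(\beta+3u^2).
\]
Along a solution, $d\ln\rho_*/dN=-3upq/r^2$. Therefore
\[
\frac{d\Delta}{dN}=-3p+\frac{q}{r^2}\big[3u+\beta\Delta+3u\Delta(u+p)\big].
\]
Using $r^2=1+\Delta(u+p)$, we arrive at the exact system
\begin{equation}
\frac{du}{dN}=\kappa p,\qquad \frac{d\Delta}{dN}=-\Gamma\Delta,\qquad \Gamma=3+\kappa+\frac{3u(1-q)}{\Delta}.
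\label{normal}
\end{equation}
At $\Delta=0$, where $q=1$, the rate $\Gamma$ is defined by continuity.

We can also allow other contributions to the expansion rate, in the spirit of Wald's no-hair theorem \cite{Wald}. Keeping the same potential and reference trajectory, suppose that
\begin{equation}
H^2=F(\rho)^2+X,\qquad X\ge0,\qquad a^2X\ \text{non-increasing}.
\label{hair}
\end{equation}
On the RSII brane this includes negative curvature ($X\propto a^{-2}$) and positive dark radiation ($a^{-4}$). It also includes Bianchi I shear ($a^{-6}$) when the nonlocal anisotropic stress vanishes \cite{MSS}.

On the holographic brane, curvature $k\le0$ and dark radiation $\rho_{\rm d}\propto a^{-4}$, $\rho_{\rm d}>0$, give $H^2=F(\rho+\rho_{\rm d})^2-k/a^2$ \cite{Bilic}. Since $F^2$ is convex, the slope $[F(\rho+\rho_{\rm d})^2-F(\rho)^2]/\rho_{\rm d}$ does not increase in time. So (\ref{hair}) holds there too.

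\begin{theorem}\label{T3}
For a tachyon with any reference trajectory in the cosmologies (\ref{laws}),
\begin{equation}
\Gamma\ge\kappa+3m(|u|),\qquad m(x)=\min\{1-x/2,\ 1-x^2,\ m_0\}.
\label{Gbound}
\end{equation}
Here $m_0=1$ in standard and RSII cosmology, and $m_0=(2+\sqrt2)/4$ in holographic cosmology.

Suppose that $|u|\le\bar u$ and $\Gamma\ge g$ along a solution, with $g\le3$. If $X=0$, then $|\Delta|\le|\Delta_{\rm i}|e^{-gN}$. If (\ref{hair}) holds and $g>2$, then, whatever the initial size of $X$,
\begin{equation}
|\Delta|\le|\Delta_{\rm i}|e^{-gN}+\frac{3\bar u}{g-2}\left(\frac{a_{\rm i}H_{\rm i}}{aH}\right)^2 .
\label{nohair}
\end{equation}
\end{theorem}

\begin{proof}
By symmetry take $u\ge0$, and put $Q=1+u(1-q)/\Delta$. From $n\ge1/2$ we get $q\le\sqrt r$ for $r\ge1$, and $q\ge\sqrt r$ for $r\le1$. As a function of $p$, $r$ is convex with slope at most 1, and its slope at $p=u$ is $u$. There are three cases.
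\begin{itemize}
\item If $p>u$, then $q-1\le(r-1)/2\le\Delta/2$, so $Q\ge1-u/2$.
\item If $-u\le p<u$, then $q\ge r\ge1-u|\Delta|$, so $Q\ge1-u^2$.
\item If $p<-u$, then $r>1$ and $|\Delta|>2u$. When $n\le1$ we have $q\ge1$, so $Q\ge1$. In the holographic case $q\ge\sqrt{r/2}\ge1/\sqrt2$, so $Q\ge1-(1-1/\sqrt2)/2=m_0$.
\end{itemize}
This proves (\ref{Gbound}). The bound for $X=0$ follows directly from (\ref{normal}).

Under (\ref{hair}), put $\omega=1-F/H\in[0,1)$. Now $\dot D=-\Phi-3(H-F)\Pi$, and so
\[
\frac{d\Delta}{dN}=-(1-\omega)\Gamma\Delta-3\omega p=-\big[(1-\omega)\Gamma+3\omega\big]\Delta-3\omega u .
\]
The bracket is at least $g$. Hence
\[
|\Delta(N)|\le|\Delta_{\rm i}|e^{-gN}+3\bar u\int_0^Ne^{-g(N-s)}\omega(s)\,ds .
\]
At all times $\omega\le X/H^2\le(a_{\rm i}H_{\rm i}/aH)^2$. Moreover $H$ is non-increasing, because $\rho$ and $X$ are. Thus $\omega(s)\le e^{2(N-s)}(a_{\rm i}H_{\rm i}/aH)^2$, with $aH$ evaluated at $N$. Integration gives (\ref{nohair}).
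\end{proof}

\subsection{Attractor behavior in RSII cosmology}

For $\eta<0$ and any brane tension we have $\kappa>0$. Theorem \ref{T3} then applies with $g=3m(\bar u)$, which exceeds 2 for $\bar u^2<1/3$. In the high-energy limit the result is exact.

\begin{theorem}\label{T4}
Let $H=\rho$, and let the reference trajectory satisfy $\dot H+\eta H^2=C$, with any $\eta$ and $C$. Every solution in the reconstructed potential obeys
\begin{equation}
\frac{d\Delta}{dN}=-\left(3-\frac{C}{H^2}\right)\Delta,\qquad 3-\eta_H=\frac{(3-\eta)\,u}{(u+\Delta)(1+2u\Delta+\Delta^2)},
\label{exact}
\end{equation}
the second relation holding wherever $\dot\theta\neq0$. For $C\le0$ it follows that $|\Delta|\le|\Delta_{\rm i}|e^{-3N}$. For $\eta=-\alpha<0$,
\begin{equation}
|\Delta|\le(1-\dot\theta_{\rm i}^2)^{-\alpha/6}\,|\Delta_{\rm i}|\,e^{-(3+\alpha)N},
\label{RSrate}
\end{equation}
and the exponent $3+\alpha$ cannot be increased.
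\end{theorem}

\begin{proof}
Here $q=1$, and (\ref{betaRS}) gives $\kappa=-C/\rho^2$. So the first relation is (\ref{normal}). Since $\dot H=-3\Pi^2$, we have $\eta_H=-\dot\Pi/(H\Pi)=3+VV_{,\theta}/(\rho^2\Pi)$. With (\ref{betaRS}) this is the second relation.

For $\eta=-\alpha$ we have $C=-\alpha\rho_0^2$ and $V\le\rho_0$, so $\kappa=\alpha\rho_0^2/\rho^2\ge\alpha(1-v^2)$. Once $\rho\le\rho_0$, we have $\kappa\ge\alpha$. Before that, $d\ln\rho/dN=-3v^2$ gives
\[
\int v^2dN\le\frac13\ln\frac{\rho_{\rm i}}{\rho_0}\le-\frac16\ln(1-\dot\theta_{\rm i}^2).
\]
This proves (\ref{RSrate}). Optimality follows from the lower bound in (\ref{twosided}), applied to a separatrix.
\end{proof}

For $C\le0$, the bound (\ref{nohair}) holds with $g=3$.

The estimates so far involve the number of e-folds of the perturbed solution, which a large initial velocity could reduce. The next bound involves only the potential.

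\begin{theorem}\label{T5}
In the model (\ref{RSsol}), with $H=\rho$, take $0<\theta_1<\theta_2$ and put $u_j=u(\theta_j)$. Suppose that $u_2^2\le1/2$. Consider any solution with $|\theta_{\rm i}|\le\theta_1$ and $|\dot\theta_{\rm i}|<1$, other than the static solution and the two separatrices that end on the hilltop. It reaches $|\theta|=\theta_2$, and at that moment
\begin{equation}
\frac{|\Delta|}{\sqrt{1+\Delta^2}}\le e^{\pi/(2u_1)}\left(\frac{\tanh\theta_1}{\tanh\theta_2}\right)^{3/\alpha}.
\label{uniform}
\end{equation}
\end{theorem}

\begin{proof}
The solution reaches $|\theta|=\theta_2$ by the discussion after Theorem \ref{T2}. By symmetry, let it arrive first at $+\theta_2$. At its last preceding passage through $\theta_1$ we have $p\ge0$. From (\ref{normal}), $dp/dN=-3p+(3+\kappa)u$, so $p>0$ afterwards. We may therefore use $N_*$ from (\ref{Nstar}) as the time variable. Since $\kappa=(\alpha+3u^2)/r^2$, we have for $\Delta\ne0$
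\[
-\frac{d\ln|\Delta|}{dN_*}=(3+\kappa)\frac{ur^2}{p}\ge\frac{3ur^2}{p}.
\]
The sign of $\Delta$ does not change, and the case $\Delta=0$ is trivial.

If $\Delta<0$, then $0<p<u$ and $ur^2-p=(u-p)[1-u(u+p)]\ge0$. Hence $|\Delta|\le u_1e^{-3N_*}$, which implies (\ref{uniform}).

If $\Delta>0$, then $r^2\ge1+\Delta^2$ and $p/u\le1+\Delta/u_1$. Hence
\[
\frac{d}{dN_*}\left[\ln\frac{\Delta}{\sqrt{1+\Delta^2}}+\frac{\arctan\Delta}{u_1}\right]
=\frac{1+\Delta/u_1}{1+\Delta^2}\,\frac{d\ln\Delta}{dN_*}\le-3 .
\]
At $\theta_1$ the bracket is less than $\pi/(2u_1)$, however large $\Delta$ is. Integrating and using (\ref{Nstar}) gives (\ref{uniform}).
\end{proof}

As an example, take the value $\alpha=0.013$ of \cite{Source}. Let $\theta_2$ be the point 60 e-folds before the end of inflation. Then $\tanh\theta_2=e^{-60\alpha}/\sqrt{1+\alpha}$, so $\theta_2\approx0.49$ and $u_2\approx0.034$. For $\theta_1=0.3$ we have $\pi/(2u_1)<78.4$ and $3N_*>103.1$. Apart from the three exceptional orbits, every solution starting in $|\theta|\le0.3$, at any speed and in either direction, reaches $|\theta|=\theta_2$ with
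\[
|\Delta|<2\times10^{-11},\qquad |\eta_H-\eta|<10^{-8}.
\]

\subsection{Attractor behavior in holographic cosmology}

On this brane the energy density is bounded. We may take $\rho_1=\rho_{\rm m}$ in Theorem \ref{T2}, so a single constant $K$ serves all initial velocities. For $\eta<0$ we have $\kappa>0$, and Theorem \ref{T3} applies with $g=3m(\bar u)$. For $\eta>0$ we obtain an explicit rate and an explicit part of the basin of attraction.

\begin{theorem}\label{T6}
In the model (\ref{holsol}) with $\eta>0$, choose $0<\bar u<1$ with $\rho_*(\bar u)<\rho_{\rm m}$. Put
\[
\bar\kappa=\sqrt2\,\eta\,(1-\bar u^2)^{-3/4},\qquad g=3m(\bar u)-\bar\kappa,
\]
and suppose that $g>0$. Then $\Gamma\ge g$ at every point of phase space with $|u|\le\bar u$. If $X=0$, every solution with
\[
|u_{\rm i}|+(\bar\kappa/g)|\Delta_{\rm i}|<\bar u
\]
stays in $|u|<\bar u$ forever. It satisfies both $|\Delta|\le|\Delta_{\rm i}|e^{-gN}$ and (\ref{twosided}) for all $N\ge0$.
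\end{theorem}

\begin{proof}
Here $\kappa=-\eta H_*/(rF)<0$. If $r\ge1$, then $|\kappa|\le\eta$. If $r<1$, then $H_*/F\le\sqrt{2/r}$ and $r^2\ge1-\bar u^2$. In both cases $|\kappa|\le\bar\kappa$, and (\ref{Gbound}) gives $\Gamma\ge g$.

From $du/dN=\kappa(u+\Delta)$, the right derivative of $|u|$ is at most $\bar\kappa|\Delta|$. Also $d|\Delta|/dN\le-g|\Delta|$. Hence $|u|+(\bar\kappa/g)|\Delta|$ is non-increasing, and the solution cannot reach $|u|=\bar u$. Finally, $g>0$ implies $\eta<3(1-\bar u^2)$, which gives condition (a) of Theorem \ref{T2}.
\end{proof}

For $\eta=0.077$ and $\bar u\le0.29$ we find $g>2.44$ and $\bar\kappa/g<0.048$. The potential is defined for $u^2<(2\eta/3)\ln(\rho_{\rm m}/\rho_0)$. This range lies inside $|u|<0.29$ whenever $\rho_0\ge\rho_{\rm m}/5$, and the initial data of \cite{Source} correspond to $\rho_0>0.9\rho_{\rm m}$. For those potentials, $\Gamma>2.44$ on the entire phase space. The bound (\ref{nohair}) applies as well, for as long as the field stays in the domain of the potential.

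\section{Conclusion}

We have proved that braneworld constant-roll inflation has an attractor property at the fully nonlinear level, with quantitative control at finite times.

The main result is the two-sided law (\ref{twosided}). It holds for every regular single-field model and every Friedmann law of the class in Section 2, on precisely those compact field ranges around the de Sitter point that contain no second critical point of the potential. In the high-energy RSII model it sharpens to the exact equation (\ref{exact}) and the velocity-independent bound (\ref{uniform}). In the holographic model we found an explicit contraction rate at fixed potential. On both branes, the estimate (\ref{nohair}) controls the effect of dark radiation and negative curvature.

Independently of the constant-roll assumption, inequality (\ref{SB}) extends the Salopek-Bond law to finite separations under the condition $\epsilon\le3c_s^2$.

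All of these results concern classical homogeneous solutions. They do not cover positive curvature, negative dark radiation, or inhomogeneous perturbations, which couple to the bulk and would require a five-dimensional analysis.

\end{document}
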